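# Root-n Estimation of the Tail Index and the Spectral Tail Process of Heavy-Tailed Markov Chains

Claude

*Autonomous unpublished manuscript*

**Abstract** Peak-over-threshold estimators of the tail index and of the spectral tail process converge more slowly than $n^{-1/2}$, and their limit theory rests on bias conditions. We show that neither drawback is inherent for solutions of a stochastic recurrence equation $X_t=C_tX_{t-1}+D_t$, even though the coefficients are unobserved and their joint law is unknown. Under an exponential moment condition and mild regularity, the tail index and all smooth functionals of the forward spectral tail process have asymptotically normal estimators with rate $n^{-1/2}$. No bias condition is needed. The result holds more generally for Markov chains whose conditional moments are polynomials. We also find the optimal rate for the distribution function of the spectral tail process at lag one. It beats the forward estimator by a power of $n$.

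**Keywords** Heavy tails · Laguerre expansion · Parametric rate · Spectral tail process · Stochastic recurrence equation · Tail index

**Mathematics Subject Classification (2010)** 62G32 · 62M05 · 62G20

## 1 Introduction

Two objects govern the extremes of a heavy-tailed stationary time series $(X_t)_{t\in\mathbb Z}$. The tail index $\alpha$ describes how large they are, and the spectral tail process $(\Theta_t)_{t\in\mathbb Z}$ of Basrak and Segers (2009) describes how they cluster. For a non-negative regularly varying series, the latter is defined by
$$P\big(X_0^{-1}(X_s,\dots,X_t)\in\cdot\mid X_0>u\big)\rightsquigarrow P\{(\Theta_s,\dots,\Theta_t)\in\cdot\},\qquad u\to\infty. \tag{1.1}$$

The usual estimators treat this limit as exact above a high threshold. For instance, the forward estimator of the distribution function $F$ of $\Theta_1$ is
$$\frac{\sum_{t=1}^n\mathbf 1\{X_t/X_{t-1}\le x,\ X_{t-1}>u\}}{\sum_{t=1}^n\mathbf 1\{X_{t-1}>u\}}. \tag{1.2}$$
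Drees et al. (2015) and Davis et al. (2018) proved asymptotic normality for (1.2) and for a backward version. Drees and Knežević (2020) showed that the limits are the same for random thresholds. Later proposals include the projection estimator of Drees et al. (2021) and the $\ell^p$-block estimators studied by Buriticá and Wintenberger (2023).

These methods, like the Hill estimator of $\alpha$, use $k=o(n)$ extreme observations. They are analyzed at the rate $k^{-1/2}$, under a bias condition that limits the growth of $k$. The bias matters: in the simulations of Drees and Knežević (2020), the estimates gather around pre-asymptotic values that can exceed the target by a third or more. For independent data, Hall and Welsh (1984) showed that slow rates are unavoidable. Data-driven thresholds (Boucheron and Thomas, 2015; Lederer et al., 2025; see Belzile and Davison, 2026, for a review) therefore aim to match those rates.

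The standard test case for the time series theory is the stochastic recurrence equation
$$X_t=C_tX_{t-1}+D_t,\qquad t\in\mathbb Z, \tag{1.3}$$
with iid pairs $(C_t,D_t)$. For non-negative coefficients, $\Theta_t=C_1\cdots C_t$ and $\alpha$ solves $E[C_1^\alpha]=1$ (Kesten, 1973; Goldie, 1991). Estimation would be easy if the $C_t$ were observed, but each step of (1.3) is one equation in two unknowns. The observable ratio
$$X_t/X_{t-1}=C_t+D_t/X_{t-1}$$
is close to $C_t$ only if $X_{t-1}$ is large. As a result, (1.2) typically has a bias of order $1/u$, and its best rate is $n^{-1/(\alpha+2)}$.

Root-$n$ estimators of $\alpha$ are known for models with a finite-dimensional parameter and a single innovation that can be recovered as a residual (Berkes et al., 2003; Chan et al., 2013). We know of none for (1.3) when the law of $(C_t,D_t)$ is unknown. The main aim of this paper is to construct one, and to do the same for smooth functionals of the spectral tail process.

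The idea is as follows. The conditional mean of a polynomial of degree $m$ in $X_t/X_{t-1}$ is a polynomial of degree $m$ in $1/X_{t-1}$. Its value at $0$ is the corresponding moment of $\Theta_1$, and a regression above a *fixed* threshold estimates this value without approximation error. The extrapolation to $0$ multiplies the noise by $m^\alpha$. On the other hand, the $m$-th Laguerre coefficient of $y^\alpha$ is $O(m^{-\alpha-1})$, and the oscillation of the Laguerre polynomials contributes a further factor $m^{-\varepsilon}$. The errors are thus summable, whatever the value of $\alpha$.

Several ingredients come from other areas. Estimating moments of random coefficients by polynomial regression goes back to Beran and Hall (1992). Holzmann and Meister (2020) showed how the tail of the design affects the rates for the coefficient density in such regressions. Polynomial approximation of a non-smooth functional was used by Lepski et al. (1999) and Cai and Low (2011). Regression across thresholds is a familiar means of bias reduction (Feuerverger and Hall, 1999). The structural property we need is the discrete-time form of the one that defines the polynomial processes of Cuchiero et al. (2012).

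Section 2 states the results for general Markov chains with this property, and then gives the optimal rate for $F(x)$ in model (1.3). Appendix A verifies the conditions for recurrence equations with non-negative or signed coefficients. The proofs are in Appendix B.

## 2 Asymptotic results

Let $(X_t)_{t\in\mathbb Z}$ be a stationary Markov chain on $[0,\infty)$, observed at times $0,\dots,n$. Write $R_t:=X_t/X_{t-1}$, and let $E_x$ denote expectation given $X_0=x$. We fix constants $u_0,\lambda>0$ and assume the following.

**(P)** For every $m\in\mathbb N$, the function $x\mapsto E_x[X_1^m]$ agrees on $[u_0,\infty)$ with a polynomial of degree at most $m$.

**(A)** For some $\alpha,c,c'>0$, one has $P\{X_0>x\}\sim cx^{-\alpha}$ as $x\to\infty$, and $P\{X_0\in dx\}\ge c'x^{-\alpha-1}dx$ on $[u_0,\infty)$.

**(B)** The $\beta$-mixing coefficients $\beta_h$ of the chain decrease geometrically.

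**(C)** For some $\eta>0$,
$$\sup_{x\ge0}E_x\Big[\exp\Big(\frac{4\lambda X_1}{x\vee u_0}\Big)\Big]<\infty,\qquad \sup_{x\ge u_0}E_x\big[(X_1/x)^{-\eta}\big]<\infty .$$

The polynomials in (P) are unknown. For (1.3), condition (P) is just the binomial theorem. Condition (A) prescribes no rate of convergence for the tail. The exponential moment in (C) concerns the growth factors, not the heavy-tailed observations. In the models of Appendix A, all four conditions hold for every sufficiently large $u_0$ and sufficiently small $\lambda$.

**Lemma 2.1** *Under (P), (A) and (C), the chain is regularly varying with index $\alpha$. The ratios $\Theta_t/\Theta_{t-1}$, $t\ge1$, are positive and iid, and their law is the weak limit of the law of $X_1/x$ given $X_0=x$, as $x\to\infty$. Moreover, $E[e^{4\lambda\Theta_1}]<\infty$ and $E[\Theta_1^\alpha]=1$.*

We now define the estimators. For a threshold $u\ge u_0$, a degree $\ell\in\mathbb N_0$ and a function $\phi$, let $\hat p$ minimize
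$$\sum_{t=1}^n\big(\phi(R_t)-p(u/X_{t-1})\big)^2\,\mathbf 1\{X_{t-1}>u\}$$
over the polynomials $p$ of degree at most $\ell$. Put
$$T_{u,\ell}(\phi):=\hat p(0), \tag{2.1}$$
with $T_{u,\ell}(\phi):=0$ if the minimizer is not unique. For $\ell=0$ and $\phi=\mathbf 1_{[0,x]}$, this is the forward estimator.

Let $L_m(y)=\sum_{j=0}^m\binom mj(-y)^j/j!$ be the Laguerre polynomials, which form an orthonormal basis of $L^2([0,\infty),e^{-y}dy)$. Set $\mu_m:=E[L_m(\lambda\Theta_1)]$. For $a>0$,
$$M(a):=E[\Theta_1^a]=\sum_{m=0}^\infty b_m(a)\mu_m,\qquad b_m(a):=\lambda^{-a}\,\Gamma(a+1)(-1)^m\binom am. \tag{2.2}$$

Each $\mu_m$ gets its own threshold and degree. With $d_n:=\lceil\log n\rceil$, let
$$(u_m,\ell_m):=\begin{cases}(u_0,\ m)&\text{if } m\le d_n,\\[2pt] \big(4^{\lceil\log_2(5m/d_n)\rceil}u_0,\ d_n\big)&\text{if } m>d_n.\end{cases} \tag{2.3}$$
Let $k_n:=\lceil\exp(\sqrt{\log n})\rceil$, and let $\hat u_n$ be the $k_n$-th largest of $X_0,\dots,X_{n-1}$. Define $\hat\mu_0:=1$ and
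$$\hat\mu_m:=T_{u_m,\ell_m}\big(L_m(\lambda\,\cdot)\big)\,\mathbf 1\{u_m\le\hat u_n\}\quad(m\ge1),\qquad \hat M_n(a):=\sum_{m\ge0}b_m(a)\hat\mu_m .$$
Only finitely many $\hat\mu_m$ are non-zero. Finally, $\hat\alpha_n$ is a positive solution of $\hat M_n(a)=1$ closest to the pilot value $\log n/\log\hat u_n$, and the pilot value itself if there is no such solution.

To describe the limit, let $w_m(x)$ vanish for $x\le u_0$ and, for $x>u_0$, be the polynomial of degree at most $m$ in $u_0/x$ such that
$$E\big[w_m(X_0)\,p(u_0/X_0)\big]=p(0)\quad\text{for all polynomials $p$ of degree at most $m$}. \tag{2.4}$$
Put
$$\xi_{m,t}:=w_m(X_{t-1})\Big(L_m(\lambda R_t)-E\big[L_m(\lambda R_t)\mid X_{t-1}\big]\Big).$$

**Theorem 2.2** *Assume (P), (A), (B), (C) and $P\{\Theta_1=1\}<1$. Then $h_t:=\sum_{m\ge1}b_m(\alpha)\xi_{m,t}$ converges in $L^2$, and*
$$n^{1/2}(\hat\alpha_n-\alpha)=-\frac{n^{-1/2}}{M'(\alpha)}\sum_{t=1}^nh_t+o_P(1)\ \rightsquigarrow\ \mathcal N(0,\sigma^2),\qquad\sigma^2:=\frac{E[h_1^2]}{M'(\alpha)^2}. \tag{2.5}$$
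*For the recursion (1.3) with non-negative coefficients, $\sigma^2\ge\operatorname{var}(C_1^\alpha)/M'(\alpha)^2>0$.*

The last bound is the asymptotic variance of the infeasible estimator that solves $n^{-1}\sum_tC_t^a=1$. Not observing the coefficients therefore costs only a constant factor. There is no conflict with Hall and Welsh (1984). Their alternatives alter the far tail alone, whereas (P) ties the far tail to the dynamics at moderate levels.

The same coefficients yield the spectral tail process. Let $\varphi:[0,\infty)^N\to\mathbb R$ be infinitely differentiable, with $\varphi$ and each partial derivative of at most polynomial growth. For $\mathbf m\in\mathbb N_0^N$, define
$$b_{\mathbf m}:=\int_{[0,\infty)^N}\varphi\Big(\frac{y_1}{\lambda},\frac{y_1y_2}{\lambda^2},\dots,\frac{y_1\cdots y_N}{\lambda^N}\Big)\prod_{i=1}^NL_{m_i}(y_i)e^{-y_i}\,dy,\qquad \hat\varphi_n:=\sum_{\mathbf m}b_{\mathbf m}\prod_{i=1}^N\hat\mu_{m_i}.$$

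**Theorem 2.3** *Under (P), (A), (B) and (C),*
$$n^{1/2}\big(\hat\varphi_n-E[\varphi(\Theta_1,\dots,\Theta_N)]\big)$$
*converges weakly to a centered normal law. The convergence holds jointly for finitely many $\varphi$, and jointly with (2.5) if $P\{\Theta_1=1\}<1$.*

Neither theorem has a bias condition, and the random threshold $\hat u_n$ only truncates the series. Confidence intervals need no variance estimate. By (2.5), the estimators computed from a fixed number of disjoint stretches of equal length are asymptotically iid normal. If $\sigma^2>0$, the Student interval formed from them has asymptotically exact coverage, as in Ibragimov and Müller (2010).

We do not claim that $\sigma^2$ is the smallest possible variance, and we have not examined finite samples. The results also do not cover GARCH(1,1) returns, which are not Markovian.

### The distribution function

Indicator functions are not smooth, and for them the rate is different. Consider (1.3) in the setting of Proposition A.1(i) below, with $\alpha>1$. For an integer $s\ge1$, assume the following.

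**(S)** The conditional distribution function $F(\cdot\mid d)$ of $C_1$ given $D_1=d$ has weak derivatives of orders $1,\dots,s$ on $\mathbb R$, bounded uniformly in $d$.

If $s\ge2$, a Taylor expansion and (A) give
$$P(R_1\le x\mid X_0>u)-F(x)=-\frac{\alpha}{\alpha+1}\,E\big[D_1F'(x\mid D_1)\big]\,u^{-1}+o(u^{-1}).$$
Balancing this bias against a stochastic error of order $(nu^{-\alpha})^{-1/2}$ gives the rate $n^{-1/(\alpha+2)}$ for (1.2), however large $s$ is.

To do better, we split the indicator into scales and give each scale its own threshold. Take a smooth kernel $W$ supported in $(-1,1)$ with $\int W=1$ and $\int y^iW(y)\,dy=0$ for $1\le i<s$. For fixed $x>0$, let
$$\Phi_j(c):=\int_{2^j(c-x)}^\infty W(y)\,dy,\qquad \phi_0:=\Phi_0,\qquad \phi_j:=\Phi_j-\Phi_{j-1}\quad(j\ge1).$$
Choose $0<\kappa<(\alpha-1)/\alpha$ and an integer $\ell>s/\kappa$, and define
$$\tilde F_n(x):=\sum_{j=0}^JT_{v_j,\ell-1}(\phi_j),\qquad J:=\Big\lfloor\frac{\log_2n}{2s+\alpha-1}\Big\rfloor,\qquad v_j:=2^{j+\kappa(J-j)}u_0 .$$

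**Theorem 2.4** *Let $\alpha>1$, $x>0$ and $r_n:=n^{-s/(2s+\alpha-1)}$.*

*(a) In the setting of Proposition A.1(i), with $u_0$ such that (A) holds, condition (S) implies $\tilde F_n(x)-F(x)=O_P(r_n)$.*

*(b) There are $c>0$ and models $P_0,P_1,\dots$ of this type such that, for every sequence of estimators $\hat F_n$,*
$$\liminf_{n\to\infty}\ \max_{P\in\{P_0,P_n\}}P\big\{|\hat F_n-F_P(x)|\ge c\,r_n\big\}\ge\tfrac13 .$$
*These models all have index $\alpha$, coefficients in a common compact subset of $(0,\infty)^2$, and a common bound in (S).*

Thus $r_n$ cannot be improved in the locally uniform sense. For every $s$, it is faster than $n^{-1/(\alpha+2)}$ by a power of $n$. For $\alpha=4$ and $s=2$, the rates are $n^{-2/7}$ and $n^{-1/6}$. The index in the definition of $J$ may be replaced by $\hat\alpha_n$. With probability tending to one this changes $J$ by at most one, which does not affect the proof.

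## Appendix A: Stochastic Recurrence Equations

**Proposition A.1** *Let $(C,D)$, distributed as $(C_t,D_t)$, have a Lebesgue density that is bounded away from zero on some non-empty open set. Consider either of the following cases.*

*(i) $C,D\ge0$, $E[C^\alpha]=1$ and $E[e^{\lambda_0(C+D)}+C^{-\eta}]<\infty$ for some $\alpha,\lambda_0,\eta>0$, and $(X_t)$ is the stationary solution of (1.3).*

*(ii) $(C,D)$ and $(C,-D)$ have the same law, $E[|C|^{2\alpha}]=1$ and $E[e^{\lambda_0(C^2+D^2)}]<\infty$ for some $\alpha,\lambda_0>0$, and the conditional density of $C$ given $D$ is uniformly bounded. Here $X_t=Y_t^2$, where $Y_t=C_tY_{t-1}+D_t$ is stationary.*

*Then (P), (A), (B) and (C) hold for all sufficiently large $u_0$ and sufficiently small $\lambda$. The law of $\Theta_1$ is that of $C$ in case (i) and that of $C^2$ in case (ii).*

Case (ii) includes random coefficient autoregressions with independent Gaussian coefficient and centered Gaussian noise.

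*Proof.* Jensen's inequality gives $E[\log|C|]<0$, so a unique causal stationary solution exists. Since $(C,D)$ has a density, $\log|C|$ is non-arithmetic and the recursion has no deterministic fixed point. The Kesten–Goldie theorem (Goldie, 1991, Theorem 4.1) then gives $P\{X_0>x\}\sim cx^{-\alpha}$ with $c>0$. For absolutely continuous coefficients with $E|C|^p<1$ and $E|D|^p<\infty$ for some $p>0$, the solution is geometrically $\beta$-mixing (Buraczewski et al., 2016, Section 2.2). This proves (B).

In case (i), (P) follows by expanding $(Cx+D)^m$. In case (ii), symmetry shows that the law of $(Cy+D)^2$ depends on $y$ only through $y^2$, so $(X_t)$ is Markovian. It also removes the odd powers of $y$ from $E[(Cy+D)^{2m}]$, which gives (P).

Given $X_0=x$, the ratio $R_1$ is distributed as $C+D/x$ or as $(C+D/\sqrt x)^2$, respectively. This identifies $\Theta_1$. The variable $X_1/(x\vee u_0)$ is at most $C+D/u_0$ or $2C^2+2D^2/u_0$, respectively, which gives the first part of (C). The second part follows from $R_1\ge C$ in case (i). In case (ii), it holds with $\eta=1/4$ because the conditional density of $C$ is bounded.

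Finally, the density of $(C,D)$ is bounded below on a rectangle that does not meet the line $\{C=0\}$. Hence there is an interval $[\rho_1,\rho_2]\subset(0,\infty)$ on which the conditional density of $R_1$ given $X_0=y$ is bounded below, uniformly for large $y$. For large $x$, the density of $X_1$ at $x$ is therefore at least a constant times
$$E\big[X_0^{-1}\mathbf 1\{x/\rho_2\le X_0\le x/\rho_1\}\big],$$
which is of order $x^{-\alpha-1}$. This completes (A). $\square$

## Appendix B: Proofs

After rescaling the chain, we may assume $u_0=1$. The symbol $\lesssim$ hides constants that depend on the model and on the fixed tuning constants, but not on $n$, $m$, $j$, the threshold or the degree in Lemma B.2. Put $\varepsilon:=\min(\eta,\alpha,1)/4$.

*Proof of Lemma 2.1.* By (P), every moment $E_x[(X_1/x)^m]$ converges as $x\to\infty$. By (C), the laws of $X_1/x$ are tight, all powers are uniformly integrable, and every weak limit has an exponential moment. Such a limit is determined by its moments, so the laws converge, to the law of $\Theta_1$ say. The bounds in (C) pass to the limit. In particular, $\Theta_1>0$ almost surely.

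Given $X_0>u$, it follows that $X_1\to\infty$ in probability as $u\to\infty$. By induction and the Markov property, $(X_0/u,R_1,\dots,R_N)$ converges in conditional law to a vector with independent components. The first is Pareto($\alpha$) and the others are copies of $\Theta_1$. Convergence of this forward process implies regular variation of the series (Basrak and Segers, 2009, Theorem 2.1).

For $\delta\in(0,1)$, the same convergence gives
$$\frac{P\{X_0>\delta u,\ X_1>u\}}{P\{X_0>u\}}\to E\big[\min(\delta^{-\alpha},\Theta_1^\alpha)\big].$$
By Markov's inequality, (C) and (A), for $u\ge1/\delta$,
$$P\{X_0\le\delta u,\ X_1>u\}\lesssim u^{-\alpha-1}E\big[(X_0\vee1)^{\alpha+1}\mathbf 1\{X_0\le\delta u\}\big]\lesssim\delta u^{-\alpha}.$$
Since $P\{X_1>u\}=P\{X_0>u\}$, letting $\delta\downarrow0$ yields $E[\Theta_1^\alpha]=1$. $\square$

**Lemma B.1** *For $m\ge1$, the function $g_m(z):=E_{1/z}[L_m(\lambda R_1)]$, $0<z\le1$, is a polynomial of degree at most $m$ with $g_m(0)=\mu_m$. Moreover,*
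$$\sup_{x\ge1}E_x\big[L_m(\lambda R_1)^2\big]\lesssim m^{-2\varepsilon},\qquad\text{and hence}\qquad\max_{[0,1]}|g_m|\lesssim m^{-\varepsilon}.$$

*Proof.* The first claim follows from (P) and the convergence of moments just proved. For the second, we use the representation (Szegő, 1975, Theorem 5.4)
$$L_m(y)=\frac{e^y}{m!}\int_0^\infty e^{-t}t^mJ_0(2\sqrt{ty})\,dt. \tag{B.1}$$
The Bessel function satisfies $|J_0(z)|\le\min(1,z^{-1/2})$, so $|J_0(2\sqrt{ty})|\le(ty)^{-\varepsilon}$. Log-convexity of $\Gamma$ gives $\Gamma(m+1-\varepsilon)\le m^{-\varepsilon}m!$. Therefore $|L_m(y)|\le e^y(my)^{-\varepsilon}$. By the Cauchy–Schwarz inequality and (C), $E_x[e^{2\lambda R_1}R_1^{-2\varepsilon}]$ is bounded on $x\ge1$, because $4\varepsilon\le\eta$. $\square$

Formula (B.1) also gives $|L_m(y)|\le e^y$. So if a continuous function in $L^2(e^{-y}dy)$ has summable Laguerre coefficients, its series converges to it pointwise, and the expectation at $\lambda\Theta_1$ may be taken termwise. The same is true in several variables.

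By Rodrigues' formula and integration by parts, the $m$-th coefficient of $(y/\lambda)^a$ is $b_m(a)$. Locally uniformly in complex $a$,
$$\Big|\binom am\Big|=\prod_{i=1}^m\Big|1-\frac{a+1}i\Big|\lesssim m^{-1-\operatorname{Re}a}.$$
This proves (2.2). Together with Cauchy's estimate, it also gives
$$\sup_{|a-\alpha|\le\varepsilon/4}\big(|b_m(a)|+|b_m'(a)|\big)\lesssim m^{-1-\alpha+\varepsilon/2}. \tag{B.2}$$

Next we analyze a single regression. Fix $u\ge1$ and $\ell\ge0$, and write $U_t:=u/X_{t-1}$ and $I_t:=\mathbf 1\{X_{t-1}>u\}$. Let $q=(q_0,\dots,q_\ell)^\top$ be a basis of the polynomials of degree at most $\ell$ with $E[I_1q(U_1)q(U_1)^\top]=\mathrm{Id}$. For a function $\phi$, put $g(y):=E_{u/y}[\phi(R_1)]$ and
$$G:=\frac1n\sum_{t=1}^nI_t\,q(U_t)q(U_t)^\top,\qquad S:=\frac1n\sum_{t=1}^nI_t\,q(U_t)\big(\phi(R_t)-g(U_t)\big).$$
We use the Euclidean norm for vectors and the operator norm for matrices.

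**Lemma B.2** *Assume (A) and (B).*

*(a) $|q(0)|^2\lesssim(\ell+1)^{2\alpha}u^\alpha$.*

*(b) $E\|G-\mathrm{Id}\|^2\lesssim(\ell+1)^{4\alpha+6}\,u^\alpha\log(2u)/n$.*

*(c) If $E_x[\phi(R_1)^2]\le\tau^2$ for all $x>u$, then*
$$E\big[(q(0)^\top S)^2\big]\le\tau^2|q(0)|^2/n,\qquad E|S|^2\le(\ell+1)\tau^2/n .$$

*(d) On the event $\|G-\mathrm{Id}\|\le1/2$, for every polynomial $p$ of degree at most $\ell$,*
$$\big|T_{u,\ell}(\phi)-p(0)-q(0)^\top S\big|\lesssim|q(0)|\,\|G-\mathrm{Id}\|\,|S|+(\ell+1)^\alpha\sup_{(0,1)}|g-p| .$$

*Proof.* (a) The number $|q(y)|^2$ is the supremum of $p(y)^2$ over the polynomials of degree at most $\ell$ with $E[I_1p(U_1)^2]\le1$. By (A),
$$E[I_1p(U_1)^2]\ge c'u^{-\alpha}\int_0^1p(y)^2y^{\alpha-1}dy .$$
The orthonormal polynomials for the weight $y^{\alpha-1}$ are $(2i+\alpha)^{1/2}P_i^{(\alpha-1,0)}(1-2y)$. The Jacobi polynomial $P_i^{(\alpha-1,0)}$ equals $\binom{i+\alpha-1}{i}$ at $1$, and on $[-1,1]$ its modulus is at most $\binom{i+(\alpha-1)_+}{i}$ (Szegő, 1975, (4.1.1), (4.3.3) and Theorem 7.32.1). Summing squares over $i\le\ell$ proves (a), and also
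$$\max_{[0,1]}|q|^2\lesssim(\ell+1)^{2\alpha+2}u^\alpha. \tag{B.3}$$

(b) If $|f|\le1$ and $f$ vanishes on $[0,u]$, then $|\operatorname{cov}(f(X_0),f(X_h))|\lesssim\min(u^{-\alpha},\beta_h)$. Thus, by (B),
$$\operatorname{var}\Big(\sum_{t=0}^{n-1}f(X_t)\Big)\lesssim nu^{-\alpha}\log(2u). \tag{B.4}$$
Apply this to the $(\ell+1)^2$ entries of $G$, each normalized by the bound (B.3).

(c) The summands of $S$ are martingale differences. The claim follows by conditioning on $X_{t-1}$ and using the orthonormality of $q$.

(d) Least squares reproduces $p$, so
$$T_{u,\ell}(\phi)-p(0)=q(0)^\top G^{-1}S+q(0)^\top G^{-1}\frac1n\sum_{t=1}^nI_t\,q(U_t)(g-p)(U_t).$$
On the given event, $\|G^{-1}-\mathrm{Id}\|\le2\|G-\mathrm{Id}\|$, which takes care of the first term. By the Cauchy–Schwarz inequality, the second term is at most
$$\big(q(0)^\top G^{-1}q(0)\big)^{1/2}\Big(\frac1n\sum_{t=1}^nI_t\Big)^{1/2}\sup_{(0,1)}|g-p|$$
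in modulus. Evaluating the quadratic form $G$ at the constant polynomial shows that $n^{-1}\sum_tI_t\le\frac32P\{X_0>u\}\lesssim u^{-\alpha}$. Now use (a). $\square$

The main step is a linearization of the whole sequence $\hat\mu=(\hat\mu_m)_{m\ge0}$ in the norm
$$\|v\|_*:=|v_0|+\sum_{m\ge1}m^{-1-\alpha+\varepsilon/2}|v_m| .$$
Let $\bar\xi_0:=0$ and $\bar\xi_m:=n^{-1}\sum_{t=1}^n\xi_{m,t}$ for $m\ge1$.

**Proposition B.3** *Under (P), (A), (B) and (C), one has $E[\xi_{m,1}^2]\lesssim m^{2(\alpha-\varepsilon)}$ and*
$$\|\bar\xi\|_*=O_P(n^{-1/2}),\qquad\|\hat\mu-\mu-\bar\xi\|_*=o_P(n^{-1/2}).$$

*Proof.* For $(u,\ell)=(1,m)$, we have $w_m(X_{t-1})=I_t\,q(0)^\top q(U_t)$. Lemmas B.1 and B.2(a),(c) therefore give the bound on $E[\xi_{m,1}^2]$, and
$$E|\bar\xi_m|\lesssim m^{\alpha-\varepsilon}n^{-1/2}. \tag{B.5}$$
As $\sum_mm^{-1-\varepsilon/2}<\infty$, it follows that $\|\bar\xi\|_*=O_P(n^{-1/2})$. We prove the last claim in four steps.

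*Step 1: truncation.* Apply (B.4) and Chebyshev's inequality to the numbers of exceedances over constant multiples of $(n/k_n)^{1/\alpha}$. Since $\log n=o(k_n)$, there are $c_1,c_2>0$ such that, with probability tending to one,
$$c_1(n/k_n)^{1/\alpha}\le\hat u_n\le c_2(n/k_n)^{1/\alpha}=:\bar u_n. \tag{B.6}$$
For $m>d_n$, definition (2.3) gives
$$(5m/d_n)^2\le u_m\le(10m/d_n)^2. \tag{B.7}$$
On the event (B.6), and for large $n$, the inequality $u_m>\hat u_n$ thus forces $m>d_n$ and $m\ge\hat u_n^{1/2}$. For these indices $\hat\mu_m=0$, and Lemma B.1 gives
$$\sum_{m:\,u_m>\hat u_n}m^{-1-\alpha+\varepsilon/2}|\mu_m|\lesssim\hat u_n^{-\alpha/2-\varepsilon/4}\lesssim(k_n/n)^{1/2+\varepsilon/(4\alpha)}=o(n^{-1/2}).$$

*Step 2: Gram matrices.* Write $q^{(m)}$, $G_m$ and $S_m$ for the quantities of Lemma B.2 with $(u,\ell)=(u_m,\ell_m)$ and $\phi=L_m(\lambda\,\cdot)$. Only $O(\log n)$ distinct pairs $(u_m,\ell_m)$ satisfy $u_m\le\bar u_n$. By Lemma B.2(b), $\Delta_n:=\max_{u_m\le\bar u_n}\|G_m-\mathrm{Id}\|$ satisfies
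$$E[\Delta_n^2]\lesssim(\log n)^{4\alpha+8}/k_n .$$
Hence $d_n^{1/2}\Delta_n=o_P(1)$. By Lemma B.2(a), and by (B.7) if $m>d_n$,
$$|q^{(m)}(0)|\lesssim m^\alpha\qquad\text{for all } m\ge1. \tag{B.8}$$

*Step 3: approximation error.* In Lemma B.2(d), the regression function is $g(y)=g_m(y/u_m)$. If $m\le d_n$, we take $p=g$, and there is no error. If $m>d_n$, we take for $p$ the Taylor polynomial of $g$ at $0$ of degree $d_n$.

Put $k:=d_n+1$. V. A. Markov's inequality (Borwein and Erdélyi, 1995, Section 5.2) for the polynomial $g_m$ of degree at most $m$ gives
$$\max_{[0,1]}|g_m^{(k)}|\le\frac{2^km^{2k}}{1\cdot3\cdots(2k-1)}\max_{[0,1]}|g_m| .$$
Using $(2k)!\ge(2k/e)^{2k}$, (B.7) and $e^3<25$, we obtain
$$\sup_{(0,1)}|g-p|\le\frac{(4m^2/u_m)^k}{(2k)!}\max_{[0,1]}|g_m|\le\Big(\frac{e^2}{25}\Big)^k\max_{[0,1]}|g_m|\lesssim\frac{m^{-\varepsilon}}n .$$
In both cases $p(0)=\mu_m$. So, on the intersection of (B.6) and $\{\Delta_n\le1/2\}$, all $m\ge1$ with $u_m\le\hat u_n$ satisfy
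$$\big|\hat\mu_m-\mu_m-q^{(m)}(0)^\top S_m\big|\lesssim m^\alpha\Delta_n|S_m|+m^{\alpha-\varepsilon}/n. \tag{B.9}$$

*Step 4: summation.* Lemmas B.1 and B.2(c) give $E|S_m|\lesssim d_n^{1/2}m^{-\varepsilon}n^{-1/2}$. The right-hand side of (B.9), summed with the weights $m^{-1-\alpha+\varepsilon/2}$, is therefore
$$O_P\big(d_n^{1/2}\Delta_nn^{-1/2}\big)+O(n^{-1})=o_P(n^{-1/2}).$$
For $m\le d_n$, the leading term $q^{(m)}(0)^\top S_m$ equals $\bar\xi_m$. For $m>d_n$, by (B.5), (B.8) and Lemma B.2(c), both terms have expected modulus $\lesssim m^{\alpha-\varepsilon}n^{-1/2}$. Their weighted sum over $m>d_n$ is thus $O_P(d_n^{-\varepsilon/2}n^{-1/2})=o_P(n^{-1/2})$. Together with Step 1, this proves the proposition. $\square$

Proposition B.3 has the following consequence. Suppose that $|c_m|\lesssim m^{-1-\alpha+\varepsilon/2}$. Then $\sum_{m\ge1}c_m\xi_{m,t}$ converges in $L^2$, and
$$n^{1/2}\sum_{m\ge1}c_m(\hat\mu_m-\mu_m)=n^{-1/2}\sum_{t=1}^n\sum_{m\ge1}c_m\xi_{m,t}+o_P(1). \tag{B.10}$$
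The inner sums form a stationary, ergodic, square integrable martingale difference sequence. By the Billingsley–Ibragimov theorem, (B.10) is asymptotically normal, jointly for finitely many sequences $(c_m)$.

*Proof of Theorem 2.2.* The function $M$ is strictly convex with $M(0)=M(\alpha)=1$, so $M'(\alpha)>0$. By (B.2) and Proposition B.3,
$$\sup_{|a-\alpha|\le\varepsilon/4}\big(|\hat M_n(a)-M(a)|+|\hat M_n'(a)-M'(a)|\big)=O_P(n^{-1/2}).$$
With probability tending to one, the equation $\hat M_n(a)=1$ therefore has exactly one solution in a fixed small neighborhood of $\alpha$, and this solution is consistent. The pilot value is consistent by (B.6), because $\log k_n=o(\log n)$. So $\hat\alpha_n$ equals this solution with probability tending to one. The mean value theorem gives
$$\hat\alpha_n-\alpha=-\frac{\hat M_n(\alpha)-M(\alpha)}{M'(\alpha)+o_P(1)},$$
and (2.5) follows from (B.10) with $c_m=b_m(\alpha)$.

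In model (1.3), $(C_1,D_1)$ is independent of $X_0$. Given $(C_1,D_1)$, the difference $L_m(\lambda R_1)-g_m(1/X_0)$ is a polynomial of degree at most $m$ in $1/X_0$. By (2.4),
$$E[\xi_{m,1}\mid C_1,D_1]=L_m(\lambda C_1)-\mu_m .$$
Hence $E[h_1\mid C_1,D_1]=C_1^\alpha-1$, and $E[h_1^2]\ge\operatorname{var}(C_1^\alpha)>0$. $\square$

*Proof of Theorem 2.3.* The operator $\mathcal L:=1-y\partial_y^2-(1-y)\partial_y$ satisfies $\mathcal LL_m=(1+m)L_m$. It is symmetric in $L^2(e^{-y}dy)$ on smooth functions whose derivatives grow at most polynomially. Applying it $\lceil\alpha\rceil+1$ times in each variable gives
$$|b_{\mathbf m}|\lesssim\prod_{i=1}^N(1+m_i)^{-\alpha-1}.$$
Thus
$$\Lambda(v^{(1)},\dots,v^{(N)}):=\sum_{\mathbf m}b_{\mathbf m}\prod_{i=1}^Nv^{(i)}_{m_i}$$
is a bounded multilinear form with respect to $\|\cdot\|_*$. By Lemma 2.1 and the remark after Lemma B.1, $\Lambda(\mu,\dots,\mu)=E[\varphi(\Theta_1,\dots,\Theta_N)]$.

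Consequently, $\hat\varphi_n-\Lambda(\mu,\dots,\mu)$ is a bounded linear functional of $\hat\mu-\mu$, plus a remainder of order $\|\hat\mu-\mu\|_*^2=O_P(n^{-1})$. The coefficients of a bounded linear functional satisfy $|c_m|\lesssim m^{-1-\alpha+\varepsilon/2}$, so (B.10) applies. $\square$

*Proof of Theorem 2.4(a).* By (S) and the vanishing moments of $W$,
$$\sum_{j=0}^JE[\phi_j(C)]=\int W(y)F(x+2^{-J}y)\,dy=F(x)+O(2^{-Js}).$$

Let $\gamma_j(z):=E[\phi_j(C+Dz)]$. The $\phi_j$ are uniformly bounded, and for $j\ge1$ the support of $\phi_j$ has length at most $2^{2-j}$. Since $C$ has a bounded conditional density given $D$, we get $E[\phi_j(C+Dz)^2]\lesssim2^{-j}$ for all $z\ge0$ and $j\ge0$. Integrating by parts $s-1$ times with respect to the conditional density of $C$ yields
$$|\gamma_j^{(\ell)}(z)|=\big|E[D^\ell\phi_j^{(\ell)}(C+Dz)]\big|\lesssim E[D^\ell]\int|\phi_j^{(\ell-s+1)}|\lesssim2^{j(\ell-s)}.$$

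Now $v_j^\alpha/n\le2^{J\alpha}/n$ is bounded by a negative power of $n$. By Lemma B.2(b), with probability tending to one all $J+1$ Gram matrices are within $1/2$ of the identity. Apply Lemma B.2 with the Taylor polynomial of $y\mapsto\gamma_j(y/v_j)$ of degree $\ell-1$. On that event, $|T_{v_j,\ell-1}(\phi_j)-E[\phi_j(C)]|$ is bounded by a random variable whose expectation is at most a constant times
$$\frac{v_j^{\alpha/2}2^{-j/2}}{n^{1/2}}+\frac{2^{j(\ell-s)}}{v_j^{\ell}}=\frac{2^{J(\alpha-1)/2}}{n^{1/2}}\,2^{-(J-j)(\alpha-1-\kappa\alpha)/2}+2^{-Js}\,2^{-(J-j)(\kappa\ell-s)}.$$
Both $\alpha-1-\kappa\alpha$ and $\kappa\ell-s$ are positive. The sum over $j$ is therefore $\lesssim2^{J(\alpha-1)/2}n^{-1/2}+2^{-Js}\lesssim r_n$. $\square$

*Proof of Theorem 2.4(b).* In all models, $C$ and $D$ are independent, and $D$ has a smooth density $\varrho$ that is positive on $(1,2)$ and zero elsewhere. In particular, $X_t\ge1$. Under $P_0$, let $C$ have a smooth density $f$ with compact support in $(0,\infty)$, positive on $[x/2,3x/2]$, such that $E[C^\alpha]=1$.

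Let $\nu:=\lceil\alpha\rceil$, and let $\chi$ be smooth and supported in $(-1,1)$, with $\chi^{(\nu)}(0)=1$. Put $h:=n^{-1/(2s+\alpha-1)}$, where $n$ is so large that $h\le x/4$. For a small constant $\tau>0$, define
$$H(c):=\tau h^sc^{1-\alpha}\chi^{(\nu)}\Big(\frac{c-x}h\Big).$$
Under $P_n$, let $C$ have the density $f_n:=f+H'$. The derivatives of $H$ of order at most $s$ are $O(\tau)$. So $f_n\ge f/2$ for small $\tau$, and (S) holds with a common bound. Moreover,
$$\int H'=0,\qquad\int c^\alpha H'(c)\,dc=-\alpha\int c^{\alpha-1}H(c)\,dc=0 .$$
Thus $f_n$ is a density and the index is still $\alpha$, while
$$F_{P_n}(x)-F_{P_0}(x)=\tau x^{1-\alpha}r_n. \tag{B.11}$$

Given $X_0=1/z$ with $0<z\le1$, the densities of $R_1$ in the two models are $f*\varrho_z$ and $f_n*\varrho_z$, where $\varrho_z:=z^{-1}\varrho(\cdot/z)$. Their difference $\delta_z:=H'*\varrho_z$ satisfies $\|\delta_z\|_2^2\le\|H'\|_2^2\lesssim\tau^2h^{2s-1}$. For $z\ge h$, integration by parts gives
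$$|\delta_z(r)|=\tau h^{s+\nu}\Big|\int\chi\Big(\frac{c-x}h\Big)\,\partial_c^\nu\big[c^{1-\alpha}\varrho_z'(r-c)\big]\,dc\Big|\lesssim\tau h^{s+\nu+1}z^{-\nu-2},$$
and the support of $\delta_z$ has length at most $3z$. Altogether,
$$\|\delta_z\|_2^2\lesssim\tau^2h^{2s-1}\min\big(1,(h/z)^{2\nu+3}\big).$$

Every $r$ in the support of $\delta_z$ has the form $c+zd_1$ with $|c-x|\le x/4$ and $d_1\in[1,2]$. If $|D-d_1|\le x/4$, then $r-zD\in[x/2,3x/2]$, and the probability of this event is bounded below uniformly in $d_1$. So $f_n*\varrho_z\ge f*\varrho_z/2$ is bounded away from zero on the support of $\delta_z$, uniformly in $n$ and $z$. The Kullback–Leibler divergence of the transition law of $P_0$ from that of $P_n$ is at most the $\chi^2$-divergence, and hence $\lesssim\|\delta_z\|_2^2$.

Start both chains from the stationary law of $P_0$. By the chain rule and (A), the divergence between the two samples is at most a constant times
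$$n\tau^2h^{2s-1}E_{P_0}\big[\min\big(1,(hX_0)^{2\nu+3}\big)\big]\lesssim n\tau^2h^{2s-1+\alpha}=\tau^2 .$$
By Pinsker's inequality, their total variation distance is at most $1/4$ for small $\tau$.

It remains to compare the stationary laws. Write
$$X_0=D_0+\sum_{i\ge1}C_0C_{-1}\cdots C_{1-i}D_{-i}.$$
We have $\|f_n-f\|_1\to0$ and $E_{P_n}[C]\to E_{P_0}[C]<1$, so the tail of the series is uniformly small in $L^1$. Hence the law of the series under $P_n$ converges weakly to its law under $P_0$. Adding the independent variable $D_0$, which has a density, turns this into convergence in total variation.

For large $n$, the laws of $(X_0,\dots,X_n)$ under $P_0$ and $P_n$ are therefore within $1/3$ in total variation. Let $c:=\tau x^{1-\alpha}/3$. By (B.11), no estimate is within $cr_n$ of both targets, so the two error probabilities add up to at least $2/3$. $\square$
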